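# The Approximability of Revenue Maximization in MNL-Driven Product Ranking

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study revenue maximization in the product ranking model of Derakhshan et al. (2022). Customers scan a ranked list, stop once the products seen so far are attractive enough, and choose among these products by the Multinomial Logit (MNL) model. Segev and Steinberg (2025) gave a polynomial-time approximation scheme (PTAS) for maximizing market share, which is the case of identical prices. They asked whether any non-trivial guarantee is possible for general prices.

Our main result is a deterministic PTAS for revenue maximization, with no assumptions on prices, preference weights, or the number of customer segments. We also prove that there is no efficient PTAS (EPTAS) unless FPT = W[1], even with two segments and two distinct prices. For any fixed number $K\ge2$ of segments, the optimal running time exponent is $\Theta(1/\epsilon)$ under the Exponential Time Hypothesis. Finally, we show that this barrier comes from having to list every product: when products may be withheld, revenue maximization admits an EPTAS.

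## 1 Introduction

An online retailer influences what its customers buy largely through the order in which products appear. Classical assortment optimization ignores this order and assumes that every offered product is considered. Under that assumption, MNL revenue is maximized by offering all products above a price threshold (Talluri and van Ryzin, 2004). When customers see only a prefix of the list, a single ranking must provide good assortments of many different sizes at once.

**Search-based consideration sets.** Much of the ranking literature takes the length of a customer's prefix to be exogenous. Derakhshan et al. (2022) derived it from a costly search problem in the spirit of Weitzman (1979). They showed that a customer optimally stops once the total preference weight she has seen reaches a position-dependent threshold. A ranking therefore determines both what customers see and how long they keep looking.

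**From market share to revenue.** With identical prices, the retailer benefits whenever a customer sees another product. With general prices, an attractive cheap product diverts demand from expensive ones. The retailer then wants customers to continue through one part of the list and to stop before another. An arbitrarily small change in weights, in either direction, can change a customer's revenue by an arbitrarily large factor. This paper determines how well such a problem can be approximated.

### 1.1 Formal model description

**Products and assignments.** There are $n\ge2$ products. Product $i$ has a preference weight $w_i>0$ and a selling price $\rho_i\ge0$, and its *value* is $v_i=\rho_iw_i$. We extend $w$ and $v$ additively to sets. A customer who considers the set $S$ generates an expected revenue of
$$R(S)=\frac{v(S)}{1+w(S)}.$$
An *assignment* is a bijection $\mathcal A:[n]\to[n]$ from positions to products. Its *prefix* $\mathcal A[1,p]$ is the set of products in the first $p$ positions.

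**Customer segments.** There are $K$ segments, with proportions $\theta_1,\dots,\theta_K$ summing to 1. Segment $k$, also called customer $k$, has reservation prices $r^k_1\ge\dots\ge r^k_n\ge0$. Her stopping point $s_k^{\mathcal A}$ is the first position $p$ with $w(\mathcal A[1,p])\ge r_p^k$, or $n$ if there is none.

**Objective function.** The *revenue ranking problem* asks for an assignment maximizing
$$\mathrm{Rev}(\mathcal A)=\sum_{k\in[K]}\theta_kR_k(\mathcal A),\qquad\text{where }R_k(\mathcal A)=R(\mathcal A[1,s_k^{\mathcal A}]).$$
All data are rational. We write $|\mathcal I|$ for their encoding length and $\mathrm{OPT}$ for the optimal revenue. In the variant *with withholding*, the retailer ranks any subset of the products, and customers who reach the end of the list stop there.

### 1.2 Existing results and open questions

**Identical prices.** For market share ranking, where all $\rho_i=1$, Derakhshan et al. (2022) proved NP-hardness. They also gave a $1/2$-approximation, and a scheme that runs in polynomial time when the ratio of extreme weights is bounded. Segev and Steinberg (2025) proved strong NP-hardness, ruling out an FPTAS, and obtained a PTAS with running time $n^{O(\epsilon^{-6}\log(1/\epsilon))}$. These algorithms rely on the objective increasing with the weight of a consideration set. Segev and Steinberg single out general prices as the main unresolved case, which leads to our first question:

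> *Does revenue ranking admit a non-trivial approximation? Is it provably harder than market share ranking?*

**Exogenous stopping.** Aouad and Segev (2021) gave a PTAS for general prices when each customer views a predetermined number of positions. This is the special case in which every reservation price is either zero or larger than $w([n])$. The ranking then has no effect on stopping points.

**Efficient schemes.** In both of these approximation schemes, the degree of the polynomial grows with $1/\epsilon$. Segev and Steinberg ask whether this can be avoided for market share. More generally:

> *When can near-optimal revenue be obtained in time $f(\epsilon)\cdot|\mathcal I|^{O(1)}$?*

### 1.3 Main contributions

**Hardness results.** In Section 2, we show that two customers can test an exact equality. One of them must continue past a set of products, while the other must stop on time.

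**Theorem 1.** *Revenue ranking has no EPTAS unless $\mathrm{FPT}=\mathrm{W}[1]$. Under the Exponential Time Hypothesis (ETH), it has no approximation scheme with running time $f(\epsilon)\cdot|\mathcal I|^{o(1/\epsilon)}$. Both statements hold for two equally likely segments and prices in $\{1,4\}$.*

In contrast, Segev and Steinberg (2025) note that market share ranking has an FPTAS for constant $K$.

**Warm-up: Few segments.** Section 3 introduces our two basic tools and uses them to match this lower bound for every fixed $K\ge2$.

**Theorem 2.** *For any $\epsilon>0$, revenue ranking can be approximated within factor $1-\epsilon$ in time $n^{O(K/\epsilon)}\cdot|\mathcal I|^{O(1)}$.*

**Main result: A PTAS for general instances.** Sections 4 and 5 remove $K$ from the exponent.

**Theorem 3.** *For any $\epsilon>0$, revenue ranking can be approximated within factor $1-\epsilon$ by a deterministic algorithm running in time $n^{O(\epsilon^{-3}\log(1/\epsilon))}\cdot|\mathcal I|^{O(1)}$.*

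The proof has three main ingredients.

1. A repair procedure guarantees revenue $\lambda$ from every customer who stops between two prefixes of revenue at least $\lambda$. For each $\lambda$, we therefore need one such prefix that is short and light, and another that is long and heavy.
2. For constantly many prefixes, we meet these opposing size and weight requirements *exactly*, losing only a little revenue.
3. Different revenue scales are combined by dynamic programming before the revenue peak, and by taking unions after it. The two sides compete for products. An exchange lemma shows that $O(1/\epsilon)$ integer statistics of the first side suffice to keep the second side feasible.

**Withholding products.** In Section 6, we show that the lower bound disappears when the retailer may end the list early.

**Theorem 4.** *For any $\epsilon>0$, revenue ranking with withholding can be approximated within factor $1-\epsilon$ in time $2^{\mathrm{poly}(1/\epsilon)}\cdot|\mathcal I|^{O(1)}$.*

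Withholding is useless when prices are identical. Hence Theorem 4 covers market share ranking, and the hardness result of Segev and Steinberg rules out an FPTAS for this variant.

### 1.4 Related work

**Display optimization.** Davis et al. (2015) and Gallego et al. (2020) obtained constant-factor guarantees for broad classes of choice models, under assumptions on an exogenous browsing distribution. El Housni and Udwani (2023) treat general layouts, again with browsing that is independent of the placement. The closest work on the revenue objective is that of Aouad and Segev (2021). Unimodality of prefix revenues also plays a role in their setting. Lemma 3.1 establishes it when stopping points react to the ranking.

**Incremental packing.** We borrow several techniques from this literature. Separating scales by deleting one residue class is the shifting method of Hochbaum and Maass (1985). Joining scales through a dynamic program that keeps the lightest solution for each profit follows Aouad and Segev (2023); see also Faenza et al. (2023). Our rounded counters descend from Ibarra and Kim (1975). Section 6 uses lightest-first ordering within classes, as do Derakhshan et al. (2022) and Aouad and Segev (2023), and extreme-point rounding as in Frieze and Clarke (1984).

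## 2 Hardness Results

### 2.1 The reduction

**The $\kappa$-SUM problem.** We are given positive integers $a_1,\dots,a_N$ and $T$, and must decide whether some $\kappa$ of the $a_i$, with distinct indices, sum to $T$. This problem is W[1]-hard with parameter $\kappa$ (Downey and Fellows, 1995). Under ETH, it cannot be solved in time $f(\kappa)N^{o(\kappa)}$, even for numbers with $O(\kappa\log N)$ bits (Pătraşcu and Williams, 2010). We may assume $N>\kappa\ge2$.

**The ranking instance.** Let
$$u=\frac1\kappa,\qquad M=8\Big(T+\sum_ia_i\Big),\qquad X=u\Big(\kappa+\frac TM\Big),\qquad Z=X+\frac{3u}2,$$
so that $1\le Z<2$. There are three kinds of products:

- For each $i\in[N]$, a *number product* of price 1 and weight $u(1+a_i/M)$.
- One *special product* of price 1 and weight $3u/2$.
- $16\kappa$ *premium products* of price 4 and weight $u/32$. Each has value $u/8$. Together, they have weight $1/2$ and value 2.

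Any $q$ number products weigh between $uq$ and $u(q+1/8)$ in total.

There are two customers, each of proportion $1/2$. Customer 1 has $r^1_p=X+u/M$ for $p\le\kappa$, and $r^1_p=0$ afterwards. Customer 2 has $r_p^2=Z+1/2$ for all $p$.

### 2.2 Analysis

Define
$$\bar R_1=\frac Z{1+Z},\qquad\bar R_2=\frac{Z+2}{Z+3/2},\qquad\bar R=\frac{\bar R_1+\bar R_2}2<1.$$

**Lemma 2.1.** *If the $\kappa$-SUM instance has a solution, then $\mathrm{OPT}\ge\bar R$. Otherwise, $\mathrm{OPT}\le\bar R-u/64$.*

A $(1-\epsilon)$-approximation with $\epsilon=1/(64\kappa)$ distinguishes these cases, so the lemma implies Theorem 1.

**When a solution exists.** List its $\kappa$ number products, then the special product, then all premium products, and then the rest. Customer 1 stops at the special product and generates $\bar R_1$. Customer 2 stops at the last premium product and generates $\bar R_2$.

**When no solution exists.** Call an assignment *regular* if its first $\kappa$ positions hold number products of total weight at most $X$, and position $\kappa+1$ holds the special product.

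Consider customer 1, who sees at most $\kappa+1$ products. Suppose she sees $q$ premium products, along with price-1 products of total weight $y$. Then
$$\bar R_1-R_1(\mathcal A)\ \ge\ \frac Z{1+Z}-\frac{y+qu/8}{1+y}\ =\ \frac{Z-y-(1+Z)qu/8}{(1+y)(1+Z)}.$$
For a regular assignment, $q=0$ and $y\le Z$, so $R_1(\mathcal A)\le\bar R_1$. For any other assignment, one of three cases applies:

- If $q\ge1$, then $y\le u(\kappa+1-q+\frac12+\frac18)$. Thus $Z-y\ge7qu/8$, and the numerator is at least $u/2$.
- If $q=0$ and she sees at most $\kappa$ products, then $Z-y\ge7u/8$.
- If $q=0$ and she sees $\kappa+1$ products, then the first $\kappa$ weigh less than $X+u/M$. They are therefore number products, and by integrality they weigh at most $X$. Since the assignment is not regular, the last product she sees is a number product too. Hence $Z-y\ge3u/8$.

In each case the denominator is at most 9, so $R_1(\mathcal A)\le\bar R_1-u/24$.

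Now let $y'$ be the weight of the price-1 products seen by customer 2. She either reaches her reservation price or sees everything, so $y'\ge Z$. Adding premium products to a set cannot reduce its revenue. Therefore,
$$R_2(\mathcal A)\le\frac{y'+2}{y'+3/2}\le\bar R_2.$$
If the assignment is regular, its first $\kappa+1$ products have total weight in $[Z-u/8,Z)$, since no solution exists. Customer 2 must then see another number product, so $y'\ge Z+7u/8$. This gives
$$\bar R_2-R_2(\mathcal A)\ge\frac{7u/16}{(Z+3/2)(Z+3/2+7u/8)}\ge\frac u{32}.$$
In every assignment, neither customer exceeds her target $\bar R_k$, and one of them falls short by at least $u/32$. ∎

## 3 Warm-Up: Approximation Scheme for Few Segments

From now on, $h=1/\epsilon$ is an integer with $h\ge20$. We prove guarantees of the form $1-O(\epsilon)$, and the theorems follow by rescaling. We index the products so that $w_1\ge\dots\ge w_n$, and assume that some price is positive.

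### 3.1 Survival and repair

**Lists.** A *list* is a sequence of distinct products, which we identify with its underlying set in expressions such as $w(\sigma)$. The list $\sigma\circ\tau$ is obtained by appending to $\sigma$, in order, the products of $\tau$ that are not in $\sigma$. If $S$ is a prefix of $\tau$, then $\sigma\cup S$ is a prefix of $\sigma\circ\tau$.

**The survival function.** Set $r_0^k=\infty$, and set $r_p^k=0$ for $p\ge n$. This changes no stopping point. Since prefix weights increase and reservation prices decrease,
$$s_k^{\mathcal A}>p\iff w(\mathcal A[1,p])<r_p^k.\tag{1}$$
Let $F(p,W)=\sum_{k:\,W<r_p^k}\theta_k$ and $F(S)=F(|S|,w(S))$. By (1), $F(S)$ is the mass of customers who continue past a prefix $S$, whatever its internal order.

Write $S\preceq T$ when $|S|\le|T|$ and $w(S)\le w(T)$. In this case, every customer who would continue past $T$ would also continue past $S$. In particular, $F(S)\ge F(T)$.

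**Repair.** The best revenues on either side of a stopping point are
$$L_k(\mathcal A)=\max_{p\le s_k^{\mathcal A}}R(\mathcal A[1,p]),\qquad U_k(\mathcal A)=\max_{p\ge s_k^{\mathcal A}}R(\mathcal A[1,p]).$$

**Lemma 3.1.** *Given $\mathcal A$, we can compute in polynomial time an assignment $\hat{\mathcal A}$ whose prefix revenues first weakly increase and then weakly decrease, with $L_k(\hat{\mathcal A})\ge L_k(\mathcal A)$ and $U_k(\hat{\mathcal A})\ge U_k(\mathcal A)$ for all $k$. In particular,*
$$R_k(\hat{\mathcal A})\ge\min\{L_k(\mathcal A),U_k(\mathcal A)\}.$$

*Proof.* For $i\notin S$, we have the identity
$$(1+w(S))\big(R(S\cup\{i\})-R(S)\big)=w_i\big(\rho_i-R(S\cup\{i\})\big).\tag{2}$$
Let $y_p=R(\mathcal A[1,p])$. Call position $p$ *diluting* if $y_p<y_{p-1}$, or equivalently, if $\rho_{\mathcal A(p)}<y_p$. Suppose that $p$ is diluting and $p+1$ is not. Then
$$\rho_{\mathcal A(p)}<y_p\le y_{p+1}\le\rho_{\mathcal A(p+1)}.$$
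Swap these two products. Only the $p$-th prefix changes, and by (2) its new revenue satisfies $y'_p>y_{p+1}\ge y_p$.

By (1), a stopping point can only move between $p$ and $p+1$. If it stays in place, neither $L_k$ nor $U_k$ decreases. If it moves to $p$, then $U_k$ gains a term, and $L_k$ does not decrease because $y'_p>y_{p+1}\ge y_p$. If it moves to $p+1$, then $L_k$ gains a term, and $U_k$ loses only the term $y_p\le y_{p+1}$.

Each swap reduces the number of pairs listed in increasing price order. After at most $n^2$ swaps, the diluting positions form a suffix. The prefix revenues are then unimodal, so $R_k=\min\{L_k,U_k\}$. ∎

### 3.2 Representative chains

A *chain* in a set $N\subseteq[n]$ is a sequence $\emptyset=S_0\subseteq S_1\subseteq\dots\subseteq S_m\subseteq N$. Its *list* consists of $S_1$, then $S_2\setminus S_1$, and so on, with each part in index order.

A *charge function* is a map $c:[n]\to\{0,\dots,n\}^{h+1}$. Charges are extended additively to sets and compared coordinatewise. They are needed only in Section 4, and are zero unless specified.

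**Lemma 3.2.** *Given $N$, $c$ and $m$, we can construct a family of $n^{O(mh)}$ chains in $N$, in time $n^{O(mh)}|\mathcal I|^{O(1)}$, with the following property. For every chain $(S_\ell)$ in $N$ of length at most $m$ and every index $z\ge0$, the family contains a chain $(T_\ell)$ of the same length such that:*

1. *For every $\ell$, we have $v(T_\ell)\ge(1-2\epsilon)v(S_\ell)$.*
2. *For $1\le\ell\le z$, we have $T_\ell\preceq S_\ell$ and $c(T_\ell)\le c(S_\ell)$. If moreover $|S_\ell\setminus S_{\ell-1}|\le1$, then $T_\ell\setminus T_{\ell-1}=S_\ell\setminus S_{\ell-1}$.*
3. *For $\ell>z$, we have $T_\ell\succeq S_\ell$ and $w(T_\ell)\le(1+2\epsilon)w(S_\ell)$.*

The proof appears in Section 5.1. We call $T_\ell$ the *representative* of $S_\ell$. The sets with $\ell\le z$ form the *ascending part* of the chain, and the others form its *descending part*.

### 3.3 Proof of Theorem 2

Construct the family of Lemma 3.2 with $N=[n]$ and $m=3K$. Complete the list of each chain to an assignment, repair it by Lemma 3.1, and return the best result.

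To analyze this algorithm, fix an optimal assignment $\mathcal A^*$. For each $k$ with $R_k(\mathcal A^*)>0$, let $E_k$ and $D_k$ be the shortest and longest prefixes of revenue at least $R_k(\mathcal A^*)$. Let $P_k$ be $E_k$ without its last product. A prefix of maximum revenue contains every $E_k$ and is contained in every $D_k$. We can therefore form a chain whose ascending part consists of the distinct sets $P_k,E_k$, and whose descending part consists of the sets $D_k$.

Consider the list of the representative chain. Customer $k$ continues past $P_k$, so she continues past its representative. The representative of $E_k$ has just one more product, so she sees all of it. She does not continue past $D_k$, so she does not continue past its representative either. The representatives of $E_k$ and $D_k$ both have revenue at least $(1-4\epsilon)R_k(\mathcal A^*)$. After repair, she generates at least this amount. ∎

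## 4 Polynomial-Time Approximation Scheme

**Outline.** Section 4.1 decomposes the optimal revenue into levels and groups them into well-separated bands. Section 4.2 states the exchange lemma. We then build a ranking in three parts: an *ascent* through the lower bands, a *summit* that enters and leaves the highest band, and a *descent* through the lower bands. Section 4.6 completes the proof of Theorem 3.

### 4.1 Revenue levels and bands

**Levels.** Let $\lambda_0=\min\{v_i:v_i>0\}/(1+w([n]))$. The *levels* are the numbers $\lambda_j=(1+\epsilon)^j\lambda_0$, for $j\ge0$, that do not exceed $\max_i\rho_i$. There are $h\cdot|\mathcal I|^{O(1)}$ of them. Put $d_0=\lambda_0$ and $d_j=\lambda_j-\lambda_{j-1}$ for $j\ge1$. Then
$$\frac x{1+\epsilon}\le\sum_{j:\,\lambda_j\le x}d_j\le x.\tag{3}$$
The right inequality holds for all $x\ge0$. The left one holds whenever $x$ is the revenue of a set.

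Fix an optimal assignment $\mathcal A^*$, and let $\lambda_J$ be the highest level reached by any of its prefixes. For $j\le J$:

- Let $E_j$ and $D_j$ be its shortest and longest prefixes of revenue at least $\lambda_j$.
- Let $a_j$ be the last product of $E_j$, and let $P_j=E_j\setminus\{a_j\}$.
- Let $\Delta_j=d_j\,(F(P_j)-F(D_j))\ge0$.

Note that $E_0\subseteq\dots\subseteq E_J\subseteq D_J\subseteq\dots\subseteq D_0$.

The difference $F(P_j)-F(D_j)$ is the mass of customers with $\min\{L_k(\mathcal A^*),U_k(\mathcal A^*)\}\ge\lambda_j$. The $\theta$-average of this minimum is at least $\mathrm{OPT}$ by definition, and at most $\mathrm{OPT}$ by Lemma 3.1. Hence (3) gives
$$\frac{\mathrm{OPT}}{1+\epsilon}\le\sum_{j\le J}\Delta_j\le\mathrm{OPT}.\tag{4}$$

**Bands.** Let $\gamma=\lceil\log_{1+\epsilon}h\rceil$, and give each $j\le J$ the color $\lfloor j/\gamma\rfloor\bmod h$. Delete the color of least total $\Delta_j$. The set $\Lambda$ of remaining indices satisfies
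$$\sum_{j\in\Lambda}\Delta_j\ge(1-2\epsilon)\,\mathrm{OPT}.\tag{5}$$
Split $\Lambda$ into maximal runs of consecutive indices. These are the *bands* $\Lambda_1,\dots,\Lambda_t$, in increasing order. Each contains at most $h\gamma$ indices, and
$$\lambda_j\le\epsilon\lambda_{j'}\qquad\text{for }j\in\Lambda_b,\ j'\in\Lambda_{b+1}.\tag{6}$$
Throughout this section, we use Lemma 3.2 with $m=3h\gamma+1=O(h^2\log h)$.

For $b\ge1$, write $P^b=P_{\max\Lambda_b}$ and $a^b=a_{\max\Lambda_b}$. Also let $P^0=\emptyset$ and $a^0=\mathcal A^*(1)$. If $j\in\Lambda_b$ and $S\in\{E_j,D_j\}$, then $S\supseteq P^{b-1}$, and (6) gives $R(P^{b-1})\le\epsilon R(S)$. Since $w(P^{b-1})\le w(S)$, it follows that
$$v(S\setminus P^{b-1})\ge(1-\epsilon)v(S).\tag{7}$$
The product $a^{b-1}$ is tracked separately, because a single product can lift the revenue through many bands. We denote by $\mathcal P_b$ the increasing sequence of distinct sets among $P^{b-1}\cup\{a^{b-1}\}$ and $P_j,E_j$ for $j\in\Lambda_b$.

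**Reaching a level.** For a list $\sigma$ and $\lambda>0$, define $\mathrm{Reach}_\lambda(\sigma)=F(\sigma[1,p-1])$, where $p$ is the first position with $R(\sigma[1,p])\ge\lambda$. If there is no such position, define it to be 0. This is the mass of customers who see a prefix of revenue at least $\lambda$, so it cannot decrease when the list is extended. If $Q\subseteq Q^+$ are prefixes of $\sigma$, then
$$|Q^+\setminus Q|\le1\ \text{ and }\ R(Q^+)\ge\lambda\quad\Longrightarrow\quad\mathrm{Reach}_\lambda(\sigma)\ge F(Q).\tag{8}$$

### 4.2 Exchanging a prefix

The ascent will replace $P^{t-1}$ by a set that is no larger and no heavier. This change may prevent customers from stopping on time after the peak. Restoring all the replaced products would fix their stopping points, but could double the weight of a prefix. The next lemma, proved in Section 5.2, avoids this loss.

**Lemma 4.1.** *We can construct $n^{O(h^2)}$ charge functions, in time $n^{O(h^2)}|\mathcal I|^{O(1)}$, such that for every $P\subseteq[n]$, one of them, $c$, has the following property. Whenever $w(P')\le w(P)$ and $c(P')\le c(P)$, there is an inclusion-preserving map $D\mapsto\tilde D$ on the supersets of $P$ with*
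$$P'\cup(D\setminus P)\subseteq\tilde D,\qquad\tilde D\succeq D,\qquad w(\tilde D)\le(1+10\epsilon)w(D).$$

**Guesses.** The algorithm enumerates the following quantities:

- The index $J$ and the deleted color, which determine the bands.
- A level $\Gamma$ with $\Gamma\le\mathrm{OPT}\le2\Gamma$. Such a level exists, since listing a positive-price product first earns at least $\lambda_0$.
- The number $f=F(P_J)$. The function $F$ takes at most $(n+1)(K+1)$ values.
- The charge function $c$ that Lemma 4.1 provides for $P^{t-1}$.

We analyze the run in which all guesses are correct. Runs in which some step has no feasible choice are discarded. Let $\alpha=1-15\epsilon$ and $\eta=\epsilon\Gamma/t$.

### 4.3 The ascent

A *head* is a pair $(\sigma,a)$, consisting of a list and a product, which may already belong to the list. Its score at stage $b$, and the corresponding target, are
$$\Phi_b(\sigma,a)=\sum_{j\in\Lambda_1\cup\dots\cup\Lambda_b}d_j\big(\mathrm{Reach}_{\alpha\lambda_j}(\sigma\circ a)-f\big),\qquad\Phi_b^*=\sum_{j\in\Lambda_1\cup\dots\cup\Lambda_b}d_j\big(F(P_j)-f\big).$$
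Subtracting $f$ keeps the target on the scale of $\mathrm{OPT}$. Indeed, $F(D_j)\le f\le F(P_j)$, so (4) gives $0\le\Phi_b^*\le2\Gamma$.

**The dynamic program.** Stage 0 retains all heads with an empty list. Stage $b=1,\dots,t-1$ proceeds as follows.

1. Take each head $(\sigma,a)$ retained at stage $b-1$, and each chain with a non-empty list in the family of Lemma 3.2 for $[n]$ and $c$. Write this list as $\tau$ followed by a last product $a'$, and form the head $(\sigma\circ\tau,a')$.
2. Discard the new heads whose score $\Phi_b$ is below $-\Gamma$.
3. Give each remaining head $(\sigma',a')$ the label
$$\Big(|\sigma'|,\ c(\sigma'),\ a',\ \big\lfloor\min\{\Phi_b(\sigma',a'),2\Gamma\}/\eta\big\rfloor\Big).$$
For each label, retain one head minimizing $w(\sigma')$.

There are $n^{O(h)}\cdot O(th)$ labels per stage.

**Lemma 4.2.** *Each stage $b\le t-1$ retains a head $(\sigma,a^b)$ with*
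$$\sigma\preceq P^b,\qquad c(\sigma)\le c(P^b),\qquad\Phi_b(\sigma,a^b)\ge\Phi_b^*-b\eta.$$

*Proof.* The claim is immediate for $b=0$. Let $(\sigma,a^{b-1})$ be the head it provides at stage $b-1$, and write $P=P^{b-1}$. Apply Lemma 3.2 to the entirely ascending chain $(S\setminus P)_{S\in\mathcal P_b}$. Denote the representative of $S\setminus P$ by $T(S)$.

Steps consisting of one product are preserved. Hence the representative list begins with $a^{b-1}$ and ends with $a^b$, and $T(E_j)=T(P_j)\cup\{a_j\}$ for $j\in\Lambda_b$. Step 1 therefore forms a head $(\sigma',a^b)$ in which $\sigma'$ has underlying set $\sigma\cup T(P^b)$. Adding the bounds for $\sigma$ and $T(P^b)$ gives $\sigma'\preceq P^b$ and $c(\sigma')\le c(P^b)$.

The list $\sigma'\circ a^b$ extends $\sigma\circ a^{b-1}$, so the score terms of earlier bands do not decrease. For $j\in\Lambda_b$, this list has prefixes $Q=\sigma\cup T(P_j)$ and $Q^+=\sigma\cup T(E_j)$, which differ in at most one product. We have $Q\preceq P_j$ and $Q^+\preceq E_j$. By (7),
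$$v(Q^+)\ge v(T(E_j))\ge(1-2\epsilon)(1-\epsilon)v(E_j).$$
Thus $R(Q^+)\ge\alpha\lambda_j$, and (8) gives $\mathrm{Reach}_{\alpha\lambda_j}(\sigma'\circ a^b)\ge F(P_j)$.

It follows that $\Phi_b(\sigma',a^b)\ge\Phi_b^*-(b-1)\eta$. This lower bound lies in $[-\Gamma,2\Gamma]$, so the head survives step 2, and the head retained with its label has score at least $\Phi_b^*-b\eta$. The retained head has the same size, charges and last product, and no greater weight. ∎

### 4.4 The summit

For each head $(\sigma,a)$ retained at stage $t-1$, we construct the family of Lemma 3.2 in the ground set $[n]\setminus\sigma$. We append the list of each of its chains to $\sigma$.

**Lemma 4.3.** *One of the resulting lists, $\pi$, satisfies*
$$\sum_{j\in\Lambda}d_j\,\mathrm{Reach}_{\alpha\lambda_j}(\pi)\ge\sum_{j\in\Lambda}d_jF(P_j)-\epsilon\Gamma.\tag{9}$$
*Moreover, for every $j\in\Lambda_t$, it has a prefix $C_j\succeq D_j$ with $R(C_j)\ge\alpha\lambda_j$, where $C_{\min\Lambda_t}$ is all of $\pi$.*

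*Proof.* Take the head $(\sigma,a^{t-1})$ of Lemma 4.2, and write $P=P^{t-1}$. Lemma 4.1 applies with $P'=\sigma$. Consider the following chain in $[n]\setminus\sigma$:

- Its ascending part is $\big(S\setminus(P\cup\sigma)\big)_{S\in\mathcal P_t}$.
- Its descending part consists of $\tilde D_j\setminus\sigma$, for $j\in\Lambda_t$ in decreasing order.

These sets are nested, since $D\mapsto\tilde D$ preserves inclusion and $\tilde D_j\supseteq D_j\setminus P$. Let $\pi$ be $\sigma$ followed by the list of the representative chain.

Either $a^{t-1}\in\sigma$, or the appended list begins with $a^{t-1}$. In both cases $\pi$ extends $\sigma\circ a^{t-1}$. By Lemma 4.2, the terms of (9) from the first $t-1$ bands therefore lose at most $t\eta=\epsilon\Gamma$ in total.

Now let $j\in\Lambda_t$. Add $\sigma$ to the representatives associated with $P_j$ and $E_j$, obtaining prefixes $Q\preceq P_j$ and $Q^+\preceq E_j$ of $\pi$. They differ in at most one product. By (7),
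$$v(Q^+)\ge(1-2\epsilon)\,v\big(\sigma\cup(E_j\setminus P)\big)\ge(1-3\epsilon)v(E_j).$$
Hence (8) gives $\mathrm{Reach}_{\alpha\lambda_j}(\pi)\ge F(P_j)$, which proves (9).

Finally, let $C_j$ be the union of $\sigma$ and the representative of $\tilde D_j\setminus\sigma$. Since $\sigma\subseteq\tilde D_j$, we have $C_j\succeq\tilde D_j\succeq D_j$. Lemmas 3.2 and 4.1, together with (7), give
$$R(C_j)\ge\frac{(1-2\epsilon)(1-\epsilon)}{(1+2\epsilon)(1+10\epsilon)}\,R(D_j)\ge\alpha\lambda_j.\qquad∎$$

### 4.5 The descent

Each lower band is handled independently, without regard to which products have already been listed. For $b<t$, consider the chains of length $|\Lambda_b|$ in the family of Lemma 3.2 for $[n]$. Index their sets by $j\in\Lambda_b$ in decreasing order. Among the chains $(C_j)$ with $R(C_j)\ge\alpha\lambda_j$ for all $j\in\Lambda_b$, choose one minimizing $\sum_jd_jF(C_j)$. Let $\tau_b$ be its list.

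The representative of the entirely descending chain $(D_j)_{j\in\Lambda_b}$ is a feasible choice. Therefore,
$$\sum_{j\in\Lambda_b}d_jF(C_j)\le\sum_{j\in\Lambda_b}d_jF(D_j).\tag{10}$$
By Lemma 4.3, this inequality holds for $b=t$ as well.

For every summit list $\pi$, we complete $\pi\circ\tau_{t-1}\circ\dots\circ\tau_1$ arbitrarily to an assignment $\mathcal A$, and repair it by Lemma 3.1. The algorithm returns the best repaired assignment over all guesses.

### 4.6 Analysis

**Combining the bands.** Let $\mathcal A$ be built from the list of Lemma 4.3. For $j\in\Lambda_b$, the set
$$\bar C_j=C_j\cup\bigcup_{b'>b}C_{\min\Lambda_{b'}}$$
is a prefix of $\mathcal A$, and $F(\bar C_j)\le F(C_j)$. Any two sets of positive revenue satisfy
$$\frac1{R(S\cup T)}\le\frac{(1+w(S))+(1+w(T))}{v(S\cup T)}\le\frac1{R(S)}+\frac1{R(T)}.$$
By (6), we get $1/R(\bar C_j)\le(1+\epsilon+\epsilon^2+\cdots)/(\alpha\lambda_j)$. Thus $R(\bar C_j)\ge\beta\lambda_j$, where $\beta=(1-\epsilon)\alpha\ge1-16\epsilon$.

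**Putting everything together.** Fix $j\in\Lambda$. The customers who see a prefix of revenue at least $\alpha\lambda_j$ and do not continue past $\bar C_j$ have mass at least $\mathrm{Reach}_{\alpha\lambda_j}(\pi)-F(C_j)$. By Lemma 3.1, each of them generates at least $\beta\lambda_j$ under $\hat{\mathcal A}$. Applying (3) with $x=R_k(\hat{\mathcal A})/\beta$, and then (9), (10) and (5), we obtain
$$\begin{aligned}\mathrm{Rev}(\hat{\mathcal A})&\ge\beta\sum_{j\in\Lambda}d_j\big(\mathrm{Reach}_{\alpha\lambda_j}(\pi)-F(C_j)\big)\\&\ge\beta\Big(\sum_{j\in\Lambda}\Delta_j-\epsilon\Gamma\Big)\\&\ge(1-16\epsilon)(1-3\epsilon)\,\mathrm{OPT}\ \ge\ (1-19\epsilon)\,\mathrm{OPT}.\end{aligned}$$

**Running time.** There are $n^{O(h^2)}|\mathcal I|^{O(1)}$ guesses. For each guess, we retain $n^{O(h)}|\mathcal I|^{O(1)}$ heads in total, and combine each with $n^{O(mh)}$ chains. Since $mh=O(\epsilon^{-3}\log(1/\epsilon))$, Theorem 3 follows. ∎

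## 5 Computing Representative Chains and Charges

### 5.1 Proof of Lemma 3.2

It suffices to treat each length $m$ and each index $z$ separately. We first compute a chain that approximately matches $(S_\ell)$. We then correct its weights, by removing products in the ascending part and adding products in the descending part. Recall that smaller indices belong to heavier products, and put $w_\infty=0$.

**Skeletons.** Let $B_\ell=S_\ell\setminus S_{\ell-1}$ be the $\ell$-th *block*. It is *long* if $|B_\ell|>h$, and *short* otherwise. The *skeleton* of the chain records the following data for every $\ell$:

- For a long block, the set $H_\ell$ of its $h$ smallest indices, with $e_\ell=\max H_\ell$. For a short block, $H_\ell=B_\ell$ and $e_\ell=\infty$. We write $u_\ell=\min\{e_1,\dots,e_\ell\}$.
- The *buffer* $b_\ell$, which is the smallest index in $N\setminus S_\ell$ exceeding $u_\ell$, or $\infty$ if there is none.
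- The largest value $\nu_\ell$ of a product in $B_\ell$, or 0 if the block is empty.

There are $n^{O(mh)}$ skeletons. Note that $w_{e_\ell}\le\epsilon w(B_\ell)$, and hence $w_{b_\ell}\le w_{u_\ell}\le\epsilon w(S_\ell)$.

A chain $(S'_\ell)$ with blocks $B'_\ell$ is *compatible* with a skeleton if, for every $\ell$:

- $B'_\ell$ contains $H_\ell$, and its other products have indices exceeding $e_\ell$.
- Every product in $B'_\ell$ has value at most $\nu_\ell$.
- $S'_\ell$ contains every $i\in N$ with $u_\ell<i<b_\ell$, and does not contain $b_\ell$.

Every chain is compatible with its own skeleton.

**Counters.** The *counters* of a compatible chain are, for every $\ell$, the size $|B'_\ell|$, the charges $c(B'_\ell)$, and the three sums
$$\sum_{i\in B'_\ell}\Big\lfloor\frac{nv_i}{\epsilon\nu_\ell}\Big\rfloor,\qquad\sum_{i\in B'_\ell\setminus H_\ell}\Big\lfloor\frac{nw_i}{w_{e_\ell}}\Big\rfloor,\qquad\sum_{i\in S'_\ell:\,i>b_\ell}\Big\lfloor\frac{nw_i}{w_{b_\ell}}\Big\rfloor.$$
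A sum with a zero denominator is omitted. The first sum is at most $n^2h$, and all other counters are at most $n^2$. There are therefore $n^{O(mh)}$ counter vectors.

Compatibility restricts the placement of each product separately, and the counters are additive over products. Thus a dynamic program that places one product at a time finds a compatible chain for every attainable counter vector. We run it for every skeleton, and add the corrected version of each resulting chain to our family.

Consider the chain $(S'_\ell)$ found for the skeleton and counters of $(S_\ell)$. Each sum involves at most $n$ roundings, so
$$v(B'_\ell)\ge v(B_\ell)-\epsilon\nu_\ell\ge(1-\epsilon)v(B_\ell),\qquad w(B'_\ell)\le w(B_\ell)+w_{e_\ell}.\tag{11}$$
Next, $S'_\ell$ and $S_\ell$ agree on all indices up to $b_\ell$. Indeed, an index $i\le u_\ell$ belongs to either set exactly when it belongs to $H_1\cup\dots\cup H_\ell$, and compatibility decides the indices in $(u_\ell,b_\ell]$. The third sum therefore gives
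$$|w(S'_\ell)-w(S_\ell)|\le w_{b_\ell}.\tag{12}$$

**Correcting the ascending part.** From every long block $B'_\ell$ with $\ell\le z$, remove the least valuable product of $H_\ell$. For $\ell\le z$, let $T_\ell$ be the union of the first $\ell$ resulting blocks.

The removed product has weight at least $w_{e_\ell}$ and value at most $\epsilon v(B_\ell)$. By (11), the resulting block has weight at most $w(B_\ell)$ and value at least $(1-2\epsilon)v(B_\ell)$. Its size and charges are at most those of $B_\ell$. Short blocks are reproduced exactly. This proves properties 1 and 2 for $\ell\le z$.

**Correcting the descending part.** For $\ell>z$, let $T_\ell$ be $S'_\ell$ together with all finite buffers among $b_1,\dots,b_\ell$. Since $T_z\subseteq S'_z$, the sets $T_\ell$ form a chain. We have $|T_\ell|\ge|S'_\ell|=|S_\ell|$, and (11) gives $v(T_\ell)\ge(1-\epsilon)v(S_\ell)$. Since $b_\ell\notin S'_\ell$, inequality (12) gives
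$$w(T_\ell)\ge w(S'_\ell)+w_{b_\ell}\ge w(S_\ell).$$

It remains to bound the added weight. Suppose that $q\le\ell$ and that $b_q$ is a finite buffer outside $S'_\ell$. All indices of $N$ strictly between $u_q$ and $b_q$ lie in $S'_q\subseteq S'_\ell$. Hence $b_q$ is the smallest index in $N\setminus S'_\ell$ exceeding $u_q$. Each distinct value of $u_q$ thus accounts for at most one added product, of weight at most $w_{u_q}$. These values lie among $e_1,\dots,e_\ell$, so the added weight is at most $\sum_{q\le\ell}w_{e_q}\le\epsilon w(S_\ell)$. With (12), this gives $w(T_\ell)\le(1+2\epsilon)w(S_\ell)$. ∎

### 5.2 Proof of Lemma 4.1

If $P=\emptyset$, give every product charge 1 in every coordinate. Then $P'=\emptyset$, and the identity map works. We now assume that $P\ne\emptyset$.

**The charge function.** Choose $W\in[w(P),2w(P)]$ of the form $qw_i$ with $q\in[n]$. Such a number exists, as can be seen by taking $i$ to be the heaviest product of $P$. Call a product *light* if its weight is at most $\epsilon^2W$, and *heavy* otherwise. For a set $S$, let $\mu_S(x)$ be the total weight of its light products with index at most $x$.

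For $\ell\in[h]$, let $x_\ell$ be the largest $x\in\{0,\dots,n\}$ with $\mu_P(x)\le\ell\epsilon W$. In particular, $x_h=n$. Define the $h+1$ coordinates of $c$ as follows:

- $c_0(i)=1$ if $i$ is heavy and $i\notin P$, and $c_0(i)=0$ otherwise.
- For $\ell\in[h]$, $c_\ell(i)=\lfloor nw_i/(\epsilon W)\rfloor$ if $i$ is light and $i\le x_\ell$, and $c_\ell(i)=0$ otherwise.

All charges are at most $n$. The function is determined by $W$, the indices $x_\ell$, and the fewer than $h^2$ heavy products of $P$. This leaves $n^{O(h^2)}$ candidates.

**Comparing weight distributions.** Suppose that $w(P')\le w(P)$ and $c(P')\le c(P)$. Coordinate 0 shows that all products in $Y'=P'\setminus P$ are light. Coordinate $\ell\ge1$ shows that
$$\mu_{P'}(x_\ell)\le\mu_P(x_\ell)+\epsilon W\le(\ell+1)\epsilon W.$$
Given $x$, take the least $\ell\in[h]$ with $x\le x_\ell$. Then $\mu_P(x)\ge(\ell-1)\epsilon W$, so $\mu_{P'}(x)\le\mu_P(x)+2\epsilon W$. Let $Y$ be the set of light products in $P\setminus P'$. Cancelling the common products yields
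$$\mu_{Y'}(x)\le\mu_Y(x)+2\epsilon W\qquad\text{for all }x.\tag{13}$$

Partition $Y$ into the groups $Y_\ell=\{i\in Y:(\ell-1)\epsilon W<\mu_Y(i)\le\ell\epsilon W\}$, for $\ell\in[h]$. Partition $Y'$ in the same way, using $\mu_{Y'}$. Each group weighs at most $(\epsilon+\epsilon^2)W$, and $w(Y'_1\cup Y'_2\cup Y'_3)\le3\epsilon W$.

If $i\in Y'_{\ell+3}$, then (13) gives $\mu_Y(i)>\ell\epsilon W$. This has two consequences. First, every product in $Y_\ell$ has a smaller index than $i$, so it is at least as heavy. Second, $w(Y)>\ell\epsilon W$, which implies $w(Y_\ell)\ge(\epsilon-\epsilon^2)W$.

**The exchange.** Given $D\supseteq P$, let $Z=P'\setminus D\subseteq Y'$. For $1\le\ell\le h-3$, put $Z_\ell=Z\cap Y'_{\ell+3}$. Let $X_\ell$ be the longest initial segment of $Y_\ell$, in index order, whose weight is at most $w(Z_\ell)$.

By the first consequence above, $|X_\ell|\le|Z_\ell|$. We also have $w(X_\ell)\ge w(Z_\ell)-2\epsilon^2W$. This is trivial if $Z_\ell$ is empty. Otherwise, it follows from maximality when $X_\ell\ne Y_\ell$, and from the second consequence when $X_\ell=Y_\ell$. Therefore $X=\bigcup_\ell X_\ell$ satisfies
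$$|X|\le|Z|,\qquad w(Z)-5\epsilon W\le w(X)\le w(Z).$$

Define $\tilde D=(D\setminus X)\cup Z=(D\cup P')\setminus X$. The last display gives $\tilde D\succeq D$ and
$$w(\tilde D)\le w(D)+5\epsilon W\le(1+10\epsilon)w(D).$$
Since $X\subseteq P\setminus P'$, the set $\tilde D$ contains $P'\cup(D\setminus P)$. Finally, enlarging $D$ can only shrink each $Z_\ell$, and hence each $X_\ell$. The map therefore preserves inclusion. ∎

## 6 An Efficient Scheme When Products May Be Withheld

With withholding, there is no descent. We can then replace Lemma 3.2 by coarser guesses and a linear program. This section proves Theorem 4.

### 6.1 Algorithmic outline

**An equivalent objective.** For a list $\sigma$, define $L_k(\sigma)$ as before, with customers stopping at the end of the list at the latest. Let $G(\sigma)=\sum_k\theta_kL_k(\sigma)$. The revenue of $\sigma$ is at most $G(\sigma)$. Conversely, we can complete $\sigma$ to an assignment, apply Lemma 3.1, and cut the result at a prefix of maximum revenue. This produces a list with revenue at least $G(\sigma)$. It therefore suffices to maximize $G$, and in this section $\mathrm{OPT}=\max_\sigma G(\sigma)$.

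Fix a maximizer $\sigma^*$, and define $J$, $E_j$ and $P_j$ with respect to it. Guess $J$ and a level $\Gamma$ with $\Gamma\le\mathrm{OPT}\le2\Gamma$. In this section, put $\alpha=1-4\epsilon$ and $\eta=\epsilon\Gamma/(J+1)$. By (3), $\sum_{j\le J}d_jF(P_j)\ge\mathrm{OPT}/(1+\epsilon)$.

**Bands by value.** Give each $j\le J$ the color $\lfloor\log_hv(E_j)\rfloor\bmod h$, and delete the color contributing least to this sum. The undeleted exponents form runs of $h-1$ consecutive integers. Group the remaining indices into bands according to these runs. Each band is an interval of indices, and has a *scale* $V$, which is a power of $h$, such that
$$V\le v(E_j)<h^hV\ \text{ for every }j\text{ in the band},\qquad v(E)\le\epsilon V.$$
Here $E$ is the largest set $E_j$ of the preceding band, or $\emptyset$ for the first band.

Let $E_{j_1}\subset\dots\subset E_{j_m}$ be the distinct sets of a band, where $j_\ell$ is the largest index giving that set. Then $E\subseteq P_{j_1}$. Moreover,
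$$\lambda_{j_m}\le R(E_{j_m})\le h^hR(E_{j_1})<h^h(1+\epsilon)\lambda_{j_1}.$$
Hence $j_m-j_1\le h\gamma$ and $m\le h\gamma+1$.

**Lemma 6.1.** *Given a list $\sigma$, we can generate a collection of lists in time $2^{\mathrm{poly}(h)}|\mathcal I|^{O(1)}$ with the following property. For every band with $\sigma\preceq E$, some generated list $\tau$ satisfies $\sigma\circ\tau\preceq E_{j_m}$ and*
$$d_j\,\mathrm{Reach}_{\alpha\lambda_j}(\sigma\circ\tau)\ge\frac{d_jF(P_j)}{1+\epsilon}-\eta\qquad\text{for every }j\text{ in the band}.$$

**The dynamic program.** We build tables indexed by $-1,0,\dots,J$. Table $-1$ holds the empty list. To build table $j$, extend every list in an earlier table in all the ways provided by Lemma 6.1. Score each resulting list $\pi$ by
$$\Phi_j(\pi)=\sum_{i\le j}d_i\,\mathrm{Reach}_{\alpha\lambda_i}(\pi),$$
and retain a lightest list for each label $(|\pi|,\lfloor\Phi_j(\pi)/\eta\rfloor)$. By (3), $\Phi_j(\pi)\le G(\pi)/\alpha\le2\Gamma/\alpha$. We abandon any guess that violates this bound, so the tables have polynomial size.

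We argue by induction on the bands. The table at the last index of a band contains a list $\pi\preceq E_{j_m}$ whose score is at least $\sum d_jF(P_j)/(1+\epsilon)$, summed over the bands so far, minus $\eta$ per index and $\eta$ per band. Lemma 6.1 supplies the extension, and passing to the retained list costs at most $\eta$. After the last band, some retained list therefore satisfies
$$G(\pi)\ge\alpha\Big(\frac{1-\epsilon}{(1+\epsilon)^2}\,\mathrm{OPT}-2\epsilon\Gamma\Big)\ge(1-9\epsilon)\,\mathrm{OPT}.$$
This proves Theorem 4, given Lemma 6.1.

### 6.2 Proof of Lemma 6.1

**Large products.** Guess $V$ and $j_1,\dots,j_m$, and let $\delta=\epsilon/(4m)$. Call product $i$ *small* if $v_i<\delta V$, and *large* if $\delta V\le v_i<h^hV$. Split the large products into $\mathrm{poly}(h)$ classes, within which values differ by a factor of at most $1+\epsilon$.

Take the part of $\sigma^*$ that lists $E_{j_m}\setminus E$. In each class, replace the $q$-th product appearing in this part by the $q$-th lightest product of the class. This increases no prefix weight, and reduces the value of each large product by a factor of at most $1+\epsilon$.

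In the modified list, consider the prefixes of lengths $|P_{j_\ell}\setminus E|$ and $|E_{j_\ell}\setminus E|$. Let $Y_\ell$ and $Y_\ell^+$ be their respective sets of large products, and let $X_\ell$ be the set of small products in the first of them. The sets $Y_\ell$ and $Y^+_\ell$ are determined by their class counts, each of which is at most $h^h/\delta$. We can therefore guess them among $2^{\mathrm{poly}(h)}$ options.

**Sizes and weight budgets.** For each $\ell$, guess an integer $n_\ell$ and a number $f_\ell$ with
$$\frac{|X_\ell|}{1+\epsilon}\le n_\ell\le|X_\ell|,\qquad\frac{F(P_{j_\ell})}{1+\epsilon}-\frac\eta{\lambda_{j_\ell}}\le f_\ell\le F(P_{j_\ell}).$$
For $n_\ell$, it suffices to try 0 and the numbers $\lceil(1+\epsilon)^q\rceil\le n$. Since $\lambda_{j_\ell}F(P_{j_\ell})\le\mathrm{OPT}$, for $\lambda_{j_\ell}f_\ell$ it suffices to try 0 and the numbers $\eta(1+\epsilon)^q\le2\Gamma$. In both cases, $q$ ranges over the non-negative integers. This gives $(h\log(h|\mathcal I|))^{O(m)}$ joint options. That number is $2^{\mathrm{poly}(h)}|\mathcal I|^{O(1)}$, because $(\ln x)^k\le k^kx$ for $x,k\ge1$.

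Let $g$ be a common denominator of the weights. By binary search, find the largest multiple $B_\ell\in[0,w([n])]$ of $1/g$ such that
$$F\big(|\sigma|+|Y_\ell|+n_\ell,\ B_\ell\big)\ge f_\ell.$$
Since $|\sigma|+|Y_\ell|+n_\ell\le|P_{j_\ell}|$, this number exists and satisfies $B_\ell\ge w(P_{j_\ell})$.

**The linear program.** For each small product $i$, introduce variables $0\le x_{i1}\le\dots\le x_{im}\le1$. Minimize $\sum_iw_ix_{im}$ subject to the following constraints, for every $\ell$:
$$\sum_ix_{i\ell}\le n_\ell,\qquad w(\sigma)+w(Y_\ell)+\sum_iw_ix_{i\ell}\le B_\ell,$$
$$v(Y_\ell^+)+\sum_iv_ix_{i\ell}\ge(1-3\epsilon)\max\Big\{V,\ \lambda_{j_\ell}\Big(1+w(\sigma)+w(Y^+_\ell)+\sum_iw_ix_{i\ell}\Big)\Big\}.$$
These amount to $4m$ linear constraints.

Setting $x_{i\ell}=1/(1+\epsilon)$ for $i\in X_\ell$, and $x_{i\ell}=0$ otherwise, gives a feasible solution. The first two constraints follow from the choice of $n_\ell$ and $B_\ell$. In the last one, the maximum is at most $v(E_{j_\ell})$, while the left side is at least
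$$\frac{v(E_{j_\ell})-v(E)-\delta V}{1+\epsilon}\ge(1-3\epsilon)v(E_{j_\ell}).$$
The term $\delta V$ accounts for the last product of $E_{j_\ell}$, in case it is small.

**Rounding.** Compute an optimal vertex. The feasible region is a product of integral simplices cut by $4m$ constraints, so at most $4m$ products have fractional variables. Set all variables of these products to zero, losing at most $4m\delta V=\epsilon V$ in value at each $\ell$. Let $X'_\ell=\{i:x_{i\ell}=1\}$, and let $\tau$ be the list of the chain
$$Y_1\cup X'_1\ \subseteq\ Y_1^+\cup X'_1\ \subseteq\ Y_2\cup X'_2\ \subseteq\ \cdots\ \subseteq\ Y_m^+\cup X'_m.$$

The list $\sigma\circ\tau$ has prefixes $Q=\sigma\cup Y_\ell\cup X'_\ell$ and $Q^+=\sigma\cup Y_\ell^+\cup X'_\ell$, which differ in at most one product. The size and budget constraints give $F(Q)\ge f_\ell$. The value constraint, after the rounding loss, gives $R(Q^+)\ge(1-4\epsilon)\lambda_{j_\ell}$. By (8), $\mathrm{Reach}_{\alpha\lambda_j}(\sigma\circ\tau)\ge f_\ell$ for every $j$ with $E_j=E_{j_\ell}$. Since $d_j\le\lambda_{j_\ell}$, the required inequality follows.

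Finally, $|X'_m|\le n_m\le|X_m|$, and optimality gives $w(X'_m)\le w(X_m)$. Together with $\sigma\preceq E$, this proves that $\sigma\circ\tau\preceq E_{j_m}$. ∎

## 7 Concluding Remarks

Revenue ranking admits a PTAS, and no EPTAS unless FPT = W[1]. With withholding, it admits an EPTAS, and no FPTAS unless P = NP. We close with two questions.

**The optimal exponent for many segments?** For fixed $K\ge2$, Theorems 1 and 2 determine the running time exponent up to a constant factor, assuming ETH. For unrestricted $K$, it lies between $\Omega(1/\epsilon)$ and $O(\epsilon^{-3}\log(1/\epsilon))$. Our reduction uses a single conflict across the revenue peak, whereas Lemma 3.2 pays for exact guesses at every level of a band. Coarser guesses, such as those of Section 6, might narrow this gap.

**Joint ranking and pricing?** Suppose the retailer also chooses prices, which in turn determine preference weights. Lemma 3.1 still applies once prices are fixed. However, our bands may select the same product independently, and could then demand different prices for it. We do not know whether this problem admits an approximation scheme.
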